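# Simultaneous noise suppression via non-geometric bursts in stochastic reaction networks

Claude

*Autonomous unpublished manuscript*

## Abstract

Many biochemical species are produced in bursts and degraded one molecule at a time. Yan, Hilfinger, Vinnicombe, and Paulsson conjectured that species regulating one another's production cannot all fluctuate less than they would without regulation. The conjecture is known to hold for geometric burst sizes, and it is known not to hold in full generality. In this paper, we determine exactly when it holds. For any number of species and any lifetimes, it is true if and only if every burst law is geometric. A single non-geometric species allows all species to be suppressed at once, using bounded monotone rates. We also show that no constant-factor version is true: two identical species can both have an arbitrarily small fraction of their unregulated Fano factor. Finally, we prove a tradeoff that is valid for all burst laws and recovers the conjecture at high copy number.

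## 1 Introduction

The random births and deaths of molecules limit the precision of chemical systems. One line of work asks how well a single species can be regulated through a noisy signal [5]. That setting places no restriction on the fluctuations of the signalling species.

A second line of work asks whether all species can be made quiet together. Yan, Hilfinger, Vinnicombe, and Paulsson [10] considered networks in which each species is degraded linearly and is produced at a rate that depends arbitrarily on the other species. They conjectured that at least one species must fluctuate as much as it would under constant production. For unit births, Ripsman, Kell, and Hilfinger [7] gave an information-theoretic argument, which Anderson [1] made rigorous. Anderson [2] then studied random bursts. He found that the conjecture does not hold in full generality, and he proved it for geometric bursts, the standard model of gene expression [8].

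This leaves three questions, to which we know of no earlier answers. For which burst laws is the conjecture true? Is it always true up to a constant factor? What inequality replaces it in general?

A related formula appears in a different problem. In their study of computation with stationary means, Anderson and Moon [3] treat each species as an immigration–death process driven by a catalytic input. Conditioning on the input gives a Poisson representation. The stationary variance is then the unregulated variance plus a non-negative term, which is a Laplace transform of the input autocovariance. We extend this formula to bursts and connect such modules in weak feedback loops. The Anderson–Moon term matches the *cost* of receiving a signal, and closing the loop adds a *gain* of the same order. For linear signals the two balance exactly. The burst law decides whether a nonlinear signal can do better.

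To make this precise, let $F_i$ be the stationary variance of species $i$ divided by its mean, and let $B_i$ be the value of this ratio under constant production. We prove the following.

- The inequalities $F_i<B_i$ can hold for all $i$ at once if and only if some burst law is not geometric (Theorem 4.2). In particular, the conjecture fails for bursts of any fixed size $k\ge2$.
- For every $\eta>0$, there is a network of two identical species with $F_i<\eta B_i$ for both (Theorem 5.2).
- Every network satisfies a tradeoff in which bursts larger than the standard deviation are discounted (Theorem 6.3). For fixed burst laws, it yields the conjecture asymptotically as the means grow.

This paper is organized as follows. Section 2 introduces the model. Section 3 analyzes a burst process with a random input. Section 4 treats weakly coupled networks and proves the classification. Section 5 constructs an architecture with strong suppression. Section 6 establishes the tradeoffs, and Section 7 discusses the results. Two longer proofs are given in the appendices.

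## 2 Mathematical models

Fix $d\ge2$. Species $i$ has a degradation rate $\gamma_i>0$ and a burst law $\nu_i$ on $\{1,2,\dots\}$ with finite second moment. We write $b_i$ for a random variable with law $\nu_i$, and set $\beta_i=\mathbb E[b_i]$. A *burst network* is the Markov chain on $\mathbb Z_{\ge0}^d$ with generator

$$
\mathcal A\varphi(x)=\sum_{i=1}^d r_i(x)\sum_{k\ge1}\nu_i(k)\big(\varphi(x+ke_i)-\varphi(x)\big)+\sum_{i=1}^d\gamma_ix_i\big(\varphi(x-e_i)-\varphi(x)\big),
$$

where $r_i\ge0$ **does not depend on $x_i$**. We denote its transition rates by $q(x,x')$.

**Definition 2.1.** A burst network with stationary distribution $\pi$ is *admissible* if $0<\mathbb E_\pi[r_i]<\infty$ and $\mathbb E_\pi[X_i^2]<\infty$ for all $i$.

Let $m_i$ and $\sigma_i^2$ be the stationary mean and variance of $X_i$. The Fano factor and its baseline are

$$
F_i=\frac{\sigma_i^2}{m_i},\qquad B_i=\frac{\mathbb E[b_i^2]+\beta_i}{2\beta_i}.
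$$

The conjecture of [10] states that no admissible network has $F_i<B_i$ for every $i$.

A burst law is *geometric* if $\nu(k)=\beta^{-1}(1-1/\beta)^{k-1}$ for some $\beta\ge1$. In that case $B=\beta$. Unit births are the case $\beta=1$.

We use two standard facts. First, in an admissible network,

$$
\mathbb E_\pi[\mathcal A\varphi]=0\quad\text{whenever}\quad\sum_{x,x'}\pi(x)q(x,x')|\varphi(x')-\varphi(x)|<\infty. \tag{2.1}
$$

For bounded $\varphi$ this follows from the balance equations, since the total jump rate is integrable. The general case follows by truncating $\varphi$ (see [1]).

Second, suppose that the $r_i$ are bounded and bounded away from zero. Then the chain is irreducible and satisfies $\mathcal A|x|^2\le C-c|x|^2$ for some $c>0$. By the Foster–Lyapunov criterion [6], it has a unique stationary distribution, and $\mathbb E_\pi|X|^2\le C/c$. In particular, it is admissible. The constants depend on the $r_i$ only through their upper bounds.

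## 3 Analysis of a general random-input burst process

In this section we study one species and drop its index. We first take its input to be autonomous, and then record the identities that remain valid under feedback.

### 3.1 Conditional Poisson representation and moments

Let $H(z)=\mathbb E[z^b]$. Let $b^*$ have the law $\mathbb P(b^*=k)=\mathbb P(b\ge k)/\beta$ for $k\ge1$. Then

$$
\mathbb E[b^*]=B,\qquad \psi(z):=\mathbb E[z^{b^*-1}]=\frac{1-H(z)}{\beta(1-z)}.
$$

The next result is the burst version of the stationary representation in [3, Section 4].

**Proposition 3.1 (Stationary representation).** *Suppose that bursts occur at a stationary rate $r(t)$ that evolves autonomously, with finite second moment and autocovariance $C_r$. Then the stationary copy number satisfies*

$$
\mathbb E[z^{X(0)}\mid r]=\exp\left(-\int_0^\infty r(-u)\big[1-H\big(1-(1-z)e^{-\gamma u}\big)\big]\,du\right),
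$$

$$
\sigma^2=Bm+\frac{\beta^2}{\gamma}\int_0^\infty e^{-\gamma u}C_r(u)\,du. \tag{3.1}
$$

*If $r$ is constant, then $F=B$, and $G(z)=\mathbb E[z^X]$ satisfies $G'(z)=m\psi(z)G(z)$.*

*Proof.* Given $r$, the burst times form a Poisson process. A burst at time $-u$ leaves a $\mathrm{Binomial}(b,e^{-\gamma u})$ number of survivors at time $0$. This gives the first formula.

The conditional mean is $\beta\int_0^\infty e^{-\gamma u}r(-u)\,du$, and its variance is the last term of (3.1). The conditional variance is

$$
\int_0^\infty r(-u)\big(\beta e^{-\gamma u}+(\mathbb E[b^2]-\beta)e^{-2\gamma u}\big)\,du,
$$

whose expectation is $Bm$. For constant $r$, the substitution $s=1-(1-z)e^{-\gamma u}$ gives $\log G(z)=-m\int_z^1\psi(s)\,ds$. ∎

### 3.2 Identities under feedback

Now let $X$ be one species of an admissible network. Write

$$
\bar r=\mathbb E_\pi[r],\qquad p_n=\mathbb P_\pi(X=n),\qquad J_n=\mathbb E_\pi[r\,\mathbf 1_{\{X=n\}}].
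$$

Let $Y$ have the law $(J_n/\bar r)$, and let $\hat X$ have the size-biased law $(np_n/m)$.

**Lemma 3.2 (Level crossings).** *We have $\gamma m=\beta\bar r$. If $b^*$ is independent of $Y$, then $Y+b^*$ has the law of $\hat X$. Moreover,*

$$
F-B=\mathbb E[Y]-m=\frac{\operatorname{Cov}_\pi(r,X)}{\bar r}. \tag{3.2}
$$

*Proof.* Applying (2.1) to $\mathbf 1_{\{X\ge n\}}$ gives

$$
\gamma np_n=\sum_{y<n}J_y\,\mathbb P(b\ge n-y). \tag{3.3}
$$

Summing over $n$ proves the first claim, and normalizing proves the second. Taking means gives $m+F=\mathbb E[\hat X]=\mathbb E[Y]+B$. ∎

## 4 Analysis of weakly coupled networks

We now use a function of each species as the input of another. We first compare the cost and the gain of one such signal, and then close the loops.

### 4.1 Cost and gain of a single signal

Consider one species with a constant burst rate $\lambda>0$. Let $\mathcal A^0$ be its generator, $P_t$ its semigroup, and $X$ a random variable with its stationary law. Fix $\alpha>0$, which will be the degradation rate of the species receiving the signal. For Lipschitz $f$, set

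$$
R_\alpha f=\int_0^\infty e^{-\alpha t}P_tf\,dt.
$$

An additional initial molecule survives to time $t$ with probability $e^{-\gamma t}$, independently of all others. Hence $\operatorname{Lip}(R_\alpha f)\le\operatorname{Lip}(f)/(\alpha+\gamma)$. If $f$ is bounded, then $h=R_\alpha f$ is bounded and $\alpha h-\mathcal A^0h=f$.

Write $\Delta h(x)=\mathbb E[h(x+b)]-h(x)$, and define

$$
a(f)=\operatorname{Cov}\big(f(X),R_\alpha f(X)\big),\qquad c(f)=\operatorname{Cov}\big(X,f(X)\big),\qquad \ell(f)=\frac1\beta\,\mathbb E\big[\Delta R_\alpha f(X)\big].
$$

The quantity $a(f)$ is exactly the integral in (3.1) for a receiver with degradation rate $\alpha$ and input $f(X(t))$. The quantity $\ell(f)$ measures the response of that input to an extra burst. When all three quantities are positive, we set

$$
Q(f)=\frac{c(f)\,\ell(f)}{a(f)}.
$$

**Lemma 4.1 (Linear signals and geometric bursts).** *Fix $\lambda,\gamma,\alpha>0$.*

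1. *For every burst law, $Q(\min\{\cdot,K\})$ is defined for large $K$ and tends to $1$ as $K\to\infty$.*
2. *If the burst law is not geometric, then there is a bounded non-decreasing $f$ with $a(f),c(f),\ell(f)>0$ and $Q(f)>1$.*

*Proof.* Let $f$ be Lipschitz and $f_K(x)=f(\min\{x,K\})$. Then $f_K\to f$ in $L^2$ of the stationary law, on which $R_\alpha$ is a bounded operator. Thus $a(f_K)\to a(f)$ and $c(f_K)\to c(f)$. Also, $R_\alpha f_K\to R_\alpha f$ pointwise with a common Lipschitz constant, so $\ell(f_K)\to\ell(f)$. It therefore suffices to work with Lipschitz functions.

Let $\iota(x)=x$. Since $R_\alpha\iota=\iota/(\alpha+\gamma)+\text{constant}$, we have

$$
a(\iota)=\frac{\sigma^2}{\alpha+\gamma},\qquad c(\iota)=\sigma^2,\qquad \ell(\iota)=\frac1{\alpha+\gamma}.
$$

Hence $Q(\iota)=1$, which proves part 1.

For part 2, fix $z\in(0,1)$, let $h(x)=z^x$, and put $\varphi=\alpha h-\mathcal A^0h$. The function $\varphi$ is $z^x$ times an affine function of $x$. It is therefore bounded, and $R_\alpha\varphi=h$ by Dynkin's formula.

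Consider $f=\iota+\delta\varphi$. In the expansion of $c(f)\ell(f)-a(f)$, the two terms $\delta\,c(\varphi)/(\alpha+\gamma)$ cancel, leaving

$$
c(f)\ell(f)-a(f)=\delta\big[\sigma^2\ell(\varphi)-\operatorname{Cov}(X,z^X)\big]+O(\delta^2).
$$

By Proposition 3.1,

$$
\sigma^2=mB,\qquad \ell(\varphi)=-(1-z)\psi(z)G(z),\qquad \operatorname{Cov}(X,z^X)=mG(z)\big(z\psi(z)-1\big).
$$

The coefficient of $\delta$ is therefore

$$
mG(z)\Big[1-\psi(z)\big(B-(B-1)z\big)\Big]. \tag{4.1}
$$

Suppose that (4.1) vanishes for all $z\in(0,1)$. Then $\psi(z)=1/(B-(B-1)z)$, so $\mathbb P(b\ge k)$ is proportional to $(1-1/B)^{k-1}$. This means that $b$ is geometric.

For a non-geometric law, we may thus choose $z$ so that (4.1) is nonzero, and then choose a small $\delta$ of the same sign. The resulting $f$ is increasing and Lipschitz. It has $a(f),c(f),\ell(f)>0$ and $Q(f)>1$. ∎

For example, if every burst has size two, then (4.1) equals $mG(z)(1-z)^2/4>0$.

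### 4.2 Closing the loops

**Theorem 4.2 (Classification of burst laws).** *Fix $d\ge2$, degradation rates $\gamma_1,\dots,\gamma_d$, and burst laws $\nu_1,\dots,\nu_d$. There is an admissible network with $F_i<B_i$ for every $i$ if and only if at least one $\nu_i$ is not geometric.*

*In that case, the rates can be chosen bounded, monotone in each coordinate, and uniformly as close as desired to any prescribed constants $\lambda_1,\dots,\lambda_d>0$.*

*Proof.* The impossibility for geometric laws is due to Anderson [2]. Proposition 6.2 below gives a proof under our hypotheses. For the converse, suppose that $\nu_1$ is not geometric.

**(1) Choice of the network.** Fix $j\ge2$. Apply Lemma 4.1(2) to species $1$, with $\lambda=\lambda_1$ and $\alpha=\gamma_j$. This gives a function $f_j$, whose three quantities we call $a_j,c_j,\ell_j$.

Next apply Lemma 4.1(1) to species $j$, with $\lambda=\lambda_j$ and $\alpha=\gamma_1$. This gives $g_j=\min\{\cdot,K\}$, with quantities $a_j',c_j',\ell_j'$. We take $K$ so large that

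$$
\frac{c_j\ell_j}{a_j}\cdot\frac{c_j'\ell_j'}{a_j'}>1.
$$

We can then choose $t_j>0$ such that

$$
\frac{a_j}{c_j'\ell_j}<\frac{\beta_1}{\beta_j}\,t_j<\frac{c_j\ell_j'}{a_j'}. \tag{4.2}
$$

Let species $1$ activate every other species and be repressed by each of them:

$$
r_1(x)=\lambda_1-\varepsilon\sum_{j\ge2}t_jg_j(x_j),\qquad r_j(x)=\lambda_j+\varepsilon f_j(x_1)\quad(j\ge2).
$$

For small $\varepsilon>0$, these rates are bounded and bounded away from zero. Let $\pi_\varepsilon$ be the stationary distribution.

**(2) The uncoupled limit.** The second moments of $\pi_\varepsilon$ are bounded uniformly in $\varepsilon$, so these laws are tight. Each balance equation has finitely many terms. Hence every limit point as $\varepsilon\to0$ solves the balance equations of the uncoupled chain, which is irreducible and non-explosive. It follows that $\pi_\varepsilon$ converges to the product of the constant-rate stationary laws. By uniform integrability, expectations of functions of at most linear growth also converge.

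**(3) An exact covariance identity.** Let $i\ne k$ and let $f$ be bounded. Let $h=R_{\gamma_i}f$, computed for species $k$ at the constant rate $\lambda_k$. The generator applied to $(x_i-m_i)h(x_k)$ equals

$$
\big(\beta_ir_i-\gamma_ix_i\big)h(x_k)+(x_i-m_i)\big(\gamma_ih(x_k)-f(x_k)+(r_k-\lambda_k)\Delta_kh(x_k)\big),
$$

where $\Delta_k$ is the operator $\Delta$ for the law $\nu_k$. The second moments justify (2.1). Since $\gamma_im_i=\beta_i\mathbb E[r_i]$, we obtain

$$
\operatorname{Cov}\big(X_i,f(X_k)\big)=\beta_i\operatorname{Cov}\big(r_i,h(X_k)\big)+\mathbb E\big[(X_i-m_i)(r_k-\lambda_k)\Delta_kh(X_k)\big]. \tag{4.3}
$$

The first term on the right is the feedforward cost from (3.1). The second is the effect of feedback.

**(4) Signs.** Divide (4.3) by $\varepsilon$ and use step (2). The species are independent in the limit, so

$$
\varepsilon^{-1}\operatorname{Cov}\big(X_j,f_j(X_1)\big)\longrightarrow\beta_ja_j-t_j\beta_1c_j'\ell_j,
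$$

$$
\varepsilon^{-1}\operatorname{Cov}\big(X_1,g_j(X_j)\big)\longrightarrow-t_j\beta_1a_j'+\beta_jc_j\ell_j'.
$$

By (4.2), the first limit is negative and the second is positive. Therefore, for small $\varepsilon$,

$$
\operatorname{Cov}(r_j,X_j)=\varepsilon\operatorname{Cov}\big(X_j,f_j(X_1)\big)<0\qquad(j\ge2),
$$

$$
\operatorname{Cov}(r_1,X_1)=-\varepsilon\sum_{j\ge2}t_j\operatorname{Cov}\big(X_1,g_j(X_j)\big)<0.
$$

Equation (3.2) now gives $F_i<B_i$ for every $i$. ∎

## 5 An architecture with strong suppression

The suppression obtained above is of order $\varepsilon^2$. We now show that it can be arbitrarily strong when the baseline is dominated by rare large bursts.

The architecture consists of two identical species. A large burst in one of them moves the other slightly upward, into a narrow window. While the second species is in this window, production of the first is nearly switched off, so the burst is removed quickly. A further weak interaction then moves the second species out of the window.

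### 5.1 Mean-level dynamics

Fix $\theta\in(0,1/10)$, and set $M=\theta^{-2}$, $w=\theta^5$, and $v=Mw=\theta^3$. Choose a smooth function $g:\mathbb R\to[-M,v]$ with the properties in Table 1.

| Interval | Requirement |
|---|---|
| $(-\infty,-2\theta]$ | $-\theta\le g\le0$, with $g=-\theta$ on $(-\infty,-3\theta]$ |
| $[-2\theta,w]$ | $g=0$ |
| $[w,5w]$ | $-M\le g\le0$, with $g=-M$ on $[2w,4w]$ |
| $[5w,\theta]$ | $g=0$ |
| $[\theta,\infty)$ | $0\le g\le v$, with $g=v$ on $[2\theta,\infty)$ |

*Table 1: The regulation function.*

Let $\phi_t$ be the flow on $\mathbb R^2$ of the vector field

$$
\mathbf u(x,y)=\big(-x+g(y),\,-y+g(x)\big),
$$

and define $V(\xi)=\int_0^\infty|\phi_t(\xi)|^2\,dt$.

**Lemma 5.1 (Cost of one large burst).** *The function $V$ is finite and smooth, and $\mathbf u\cdot\nabla V=-|\xi|^2$. Moreover,*

$$
V(e_1)=V(e_2)\le\theta^2\big(9+32\log(3\theta^{-5})\big).
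$$

*Proof.* See Appendix A. The argument bounds the time needed to remove the burst and the undershoot that follows. ∎

Without regulation, the corresponding value would be $V(e_1)=1/2$.

### 5.2 Stationary fluctuations

**Theorem 5.2 (Suppression by an arbitrary factor).** *For every $\eta>0$, there are an integer $L$, a burst law on $\{1,L\}$, and a bounded positive function $r$ with the following property. The two-species network with this burst law, $\gamma_1=\gamma_2=1$, $r_1(x)=r(x_2)$, and $r_2(x)=r(x_1)$ is admissible and satisfies*

$$
F_1=F_2<\eta B.
$$

*Proof.* By Lemma 5.1, we can fix $\theta$ with $2V(e_1)<\eta$. Put $\Lambda=M+1$ and

$$
\nu(1)=\frac1{1+L^{-3/2}},\qquad \nu(L)=\frac{L^{-3/2}}{1+L^{-3/2}},\qquad r(n)=L\big(1+L^{-3/2}\big)\big(\Lambda+g(n/L-\Lambda)\big).
$$

The rates are bounded and bounded away from zero, so the network is admissible. As $L\to\infty$, we have $B\sim L^{1/2}/2$.

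Set $\xi_i=X_i/L-\Lambda$. This coordinate has three types of jumps:

- $+1/L$, at rate $L(\Lambda+g(\xi_{3-i}))$;
- $-1/L$, at rate $L(\Lambda+\xi_i)$;
- $+1$, at rate $L^{-1/2}(\Lambda+g(\xi_{3-i}))$.

The first two types together have drift $\mathbf u$.

We first modify $V$ so that its Hessian is bounded. Let $R=3M$, so that $\xi\cdot\mathbf u(\xi)\le-|\xi|^2/2$ for $|\xi|\ge R$. Let $\chi$ be smooth and compactly supported, with $\chi=1$ on $\{|\xi|\le2R\}$. Let $\omega$ be smooth and non-decreasing, with $\omega=0$ on $[0,R^2]$ and $\omega'=1$ on $[4R^2,\infty)$. Define

$$
U(\xi)=\chi(\xi)V(\xi)+K\omega(|\xi|^2).
$$

We have $\mathbf u\cdot\nabla[\omega(|\xi|^2)]\le-\omega'(|\xi|^2)|\xi|^2$, and $\mathbf u\cdot\nabla(\chi V)$ is bounded. Hence, for large $K$,

$$
\mathbf u\cdot\nabla U\le-|\xi|^2\quad\text{on }\mathbb R^2.
$$

The function $U$ has bounded Hessian, equals $V$ on the closed unit ball, and does not depend on $L$.

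Apply (2.1) to $U$, using Taylor's formula for the jumps of size $1/L$. With $C$ independent of $L$, we obtain

$$
\mathbb E|\xi|^2\le\frac CL\big(1+\mathbb E|\xi|\big)+L^{-1/2}\,\mathbb E[\Gamma(\xi)], \tag{5.1}
$$

where

$$
\Gamma(\xi)=\sum_{i=1}^2\big(\Lambda+g(\xi_{3-i})\big)\big(U(\xi+e_i)-U(\xi)\big).
$$

The function $\Gamma$ is continuous and grows at most linearly. Thus (5.1) first gives $\mathbb E|\xi|^2=O(L^{-1/2})$, and then $\mathbb E[\Gamma(\xi)]\to\Gamma(0)=2\Lambda V(e_1)$.

By symmetry and a second use of (5.1),

$$
\sigma_i^2\le L^2\,\mathbb E[\xi_i^2]\le\big(\Lambda V(e_1)+o(1)\big)L^{3/2},\qquad m_i=(\Lambda+o(1))L.
$$

Consequently, $\limsup_{L\to\infty}F_i/B\le2V(e_1)<\eta$. ∎

## 6 Tradeoffs for general networks

We now turn to lower bounds. As in [1, 7], the main tool is that the contributions of the species to the change in entropy cancel at stationarity. For species $i$, in the notation of Section 3.2, define

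$$
S_i=\sum_{k\ge1}\nu(k)\sum_{n\ge0}J_n\log\frac{J_n}{J_{n+k}}+\gamma\sum_{n\ge1}np_n\log\frac{p_n}{p_{n-1}}, \tag{6.1}
$$

where a term with zero prefactor is zero.

**Lemma 6.1 (Entropy balance).** *Every admissible network satisfies $\sum_iS_i\le0$.*

*Proof.* Consider the series

$$
\sum_{x,x'}\pi(x)q(x,x')\log\frac{\pi(x)}{\pi(x')}. \tag{6.2}
$$

If $\pi(x)q(x,x')>0$, then $\pi(x')>0$, so each term is finite. Since $\log t\le t$ and $r_i$ does not depend on $x_i$, the negative part of the series is at most

$$
\sum_{x'}\pi(x')\sum_xq(x,x')\le\sum_i\mathbb E_\pi\big[r_i+\gamma_i(X_i+1)\big]<\infty.
$$

Apply (2.1) to the bounded function $\min\{-\log\pi,K\}$. As $K\to\infty$, the positive and negative parts of its increments increase to those of $-\log\pi$. By monotone convergence, (6.2) converges absolutely and equals zero.

For a burst of species $i$, the logarithm in (6.2) is that of the ratio of $\pi(x)r_i(x)$ to $\pi(x+ke_i)r_i(x+ke_i)$. Apply the log-sum inequality over the coordinates other than $x_i$, separately for bursts and for degradations. This shows that the jumps of species $i$ contribute at least $S_i$ to (6.2). ∎

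For completeness, we first recover the geometric case.

**Proposition 6.2 (Geometric bursts; Anderson [2]).** *If every burst law of an admissible network is geometric, then*

$$
\sum_i\gamma_i\left(\frac{F_i}{B_i}-1\right)\ge0.
$$

*Proof.* Fix a species, and let $p^0$ be its stationary law at the constant rate $\bar r$. Equation (3.3), applied to $p^0$, gives

$$
\gamma(n+1)p^0_{n+1}=\big(\bar r+\gamma(1-1/\beta)n\big)p_n^0,\qquad (p^0*\nu)_n=\frac nm\,p_n^0. \tag{6.3}
$$

In (6.1), use $s\log(s/t)\ge s(1+\log\rho)-\rho t$. Take $\rho=p^0_n/p^0_{n+k}$ in the first sum and $\rho=p_n^0/p^0_{n-1}$ in the second.

The resulting logarithmic terms cancel by (3.3). They are absolutely summable, since $|\log(p_n^0/p^0_{n-1})|=O(\log(n+1))$. By (6.3), the remaining terms give

$$
S_i\ge\bar r-\frac{\bar r}{m}\mathbb E[Y]+\gamma m-\big(\bar r+\gamma(1-1/\beta)m\big)=\frac\gamma\beta(B-F),
$$

where we used Lemma 3.2. Since $B=\beta$, Lemma 6.1 completes the proof. ∎

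For a general burst law, define the *discounted baseline*

$$
B(s)=\frac1{2\beta}\,\mathbb E\left[\frac{b^2}{(1+b/s)^2}\right]+\frac1{2(1+1/s)^2},\qquad s>0.
$$

It increases to $B$ as $s\to\infty$.

**Theorem 6.3 (Tradeoff for arbitrary burst laws).** *Every admissible network satisfies*

$$
\sum_{i=1}^d\gamma_i\left[\Big(1-\frac{\sigma_i}{m_i}\Big)_+^2\,\frac{B_i(\sigma_i)}{F_i}-1\right]\le0.
$$

*Proof.* See Appendix B. The argument bounds both sums in (6.1) from below using only the mean and the variance. ∎

**Corollary 6.4 (High copy numbers).** *Fix finitely many burst laws, and consider admissible networks whose burst laws are among them.*

1. *As $\min_im_i\to\infty$, we have $\max_iF_i/B_i\ge1-o(1)$, uniformly over all other features of the network.*
2. *If the laws have finite third moments, then some species satisfies*
$$
\sigma_i\ge\sqrt{B_im_i}-B_i-\kappa_i,\qquad\text{where }\ \kappa_i=\frac{\mathbb E[b_i^3]+\beta_i}{\mathbb E[b_i^2]+\beta_i}.
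$$

*Proof.* By Theorem 6.3, some species satisfies

$$
(1-\sigma/m)_+^2\,B(\sigma)\le\sigma^2/m. \tag{6.4}
$$

We may assume that $\sigma^2<Bm$ for this species, since otherwise both claims hold.

As $m\to\infty$, we then have $\sigma/m\to0$. Since $B(\sigma)/\sigma^2\ge1/(2(\sigma+1)^2)$, inequality (6.4) forces $\sigma\to\infty$. Thus $B(\sigma)\to B$, which proves part 1.

For part 2, let $W$ have the law $\mathbb P(W=k)=(k^2\nu(k)+\beta\mathbf 1_{\{k=1\}})/(2\beta B)$. Then $\mathbb E[W]=\kappa$, and Jensen's inequality gives

$$
B(\sigma)=B\,\mathbb E\left[\frac{\sigma^2}{(\sigma+W)^2}\right]\ge\frac{B\sigma^2}{(\sigma+\kappa)^2}.
$$

By (6.4), $\sigma+\kappa\ge(1-\sigma/m)\sqrt{Bm}\ge\sqrt{Bm}-B$. ∎

Table 2 summarizes the results in terms of the largest ratio $F_i/B_i$ in a network.

| Setting | Behavior of $\max_iF_i/B_i$ |
|---|---|
| All burst laws geometric | Always at least $1$ ([2], Proposition 6.2) |
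| Some burst law not geometric | Less than $1$ for suitable monotone rates |
| Burst laws free to vary, $d=2$ | Infimum equal to $0$ |
| Burst laws fixed, all means large | At least $1-o(1)$ |

*Table 2: Summary of simultaneous noise suppression.*

## 7 Discussion

In this paper, we characterized the burst laws for which cross-regulation cannot reduce the noise of every species. The characterization comes from one comparison, between the variance that a random input adds to a module and the variance that feedback removes. Linear signals always break even. They are critical points of this comparison only when the bursts are geometric. The unit-birth and geometric cases of the conjecture are therefore the only ones that hold exactly.

The size of the failure depends on the scale of the bursts. When bursts are small compared with the stationary fluctuations, Theorem 6.3 shows that the conjecture is nearly true. When rare bursts are much larger than those fluctuations, another species can detect them at almost no cost, and Theorem 5.2 shows that nearly all of their contribution can be removed.

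We have not determined the infimum of $\max_iF_i/B_i$ for a fixed non-geometric law. The regulation function in Theorem 5.2 is also not monotone, and we do not know whether monotone rates can give suppression by an arbitrary factor.

## References

1. D. F. Anderson. Noise tradeoffs, stationary information flow, and structural balance in unit-birth networks. arXiv:2605.15401, 2026.
2. D. F. Anderson. Fluctuation impossibility results for stochastic burst networks. arXiv:2607.20823, 2026.
3. D. F. Anderson and S. Moon. Mean-level arithmetic computation via stochastic reaction networks. arXiv:2611.11069, 2026.
4. D. G. Chapman and H. Robbins. Minimum variance estimation without regularity assumptions. *Ann. Math. Statist.* 22:581–586, 1951.
5. I. Lestas, G. Vinnicombe, and J. Paulsson. Fundamental limits on the suppression of molecular fluctuations. *Nature* 467:174–178, 2010.
6. S. P. Meyn and R. L. Tweedie. Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes. *Adv. Appl. Probab.* 25:518–548, 1993.
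7. R. Ripsman, B. Kell, and A. Hilfinger. Information-flow argument for unit-birth networks, 2025, as presented in [1].
8. V. Shahrezaei and P. S. Swain. Analytical distributions for stochastic gene expression. *Proc. Natl. Acad. Sci. USA* 105:17256–17261, 2008.
9. A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.
10. J. Yan, A. Hilfinger, G. Vinnicombe, and J. Paulsson. Kinetic uncertainty relations for the control of stochastic reaction networks. *Phys. Rev. Lett.* 123:108101, 2019.

## Appendix A. Proof of Lemma 5.1

**Global convergence.** Let $D=[-2\theta,w]^2$. On $D$ the vector field is $\mathbf u(\xi)=-\xi$, so $D$ is forward invariant. Every trajectory enters $D$, in three stages.

1. Since $g\le v<\theta$, both coordinates eventually stay below $\theta$.
2. From then on both inputs are non-positive, so both coordinates eventually stay below $w$.
3. From then on both inputs are at least $-\theta$, so both coordinates eventually exceed $-2\theta$.

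The duration of each stage is bounded uniformly over bounded sets of initial points. On any such set, for large enough $T$,

$$
V(\xi)=\int_0^T|\phi_t(\xi)|^2\,dt+\tfrac12|\phi_T(\xi)|^2.
$$

Hence $V$ is finite and smooth. Differentiating $V(\phi_t(\xi))$ at $t=0$ gives $\mathbf u\cdot\nabla V=-|\xi|^2$.

By symmetry, it remains to bound $V(e_1)$. Let $(x(t),y(t))=\phi_t(1,0)$.

**Upper bounds.** Since $\dot y\le-y+v$, we have $y\le v<\theta$ at all times. Thus $g(y)\le0$ and $\dot x\le-x$. It follows that $x\le e^{-t}$ and that the positive part $x_+$ is non-increasing.

**Removal of the burst.** Let $T_1$ be the first time at which $x=2\theta$. On $[0,T_1]$, we have $y=v(1-e^{-t})$.

Suppose that $T_1>4/M$. For $t\in[3/M,4/M]$, we then have $y\in[2w,4w]$, and hence $\dot x\le-M$. This gives $x(4/M)\le0$, a contradiction. Therefore $T_1\le4\theta^2$.

**Undershoot.** Define

$$
I_x=\{t:x<-3\theta,\ y\in[w,5w]\},\qquad I_y=\{t:y<-3\theta,\ x\in[w,5w]\}.
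$$

On $I_y$ we have $\dot x\le-\theta$. Since $x_+$ is non-increasing, $I_y$ has Lebesgue measure at most $4w/\theta$.

Once $x\le0$, it remains non-positive. From then on $g(x)\le0$, so $y_+$ is non-increasing. On $I_x$ we have $\dot y\le-\theta$. Hence $I_x$ also has measure at most $4w/\theta$.

Outside $[w,5w]$, we have $g\ge-\theta$. Thus $\dot x\ge-M\mathbf 1_{I_x}$ whenever $x<-3\theta$, and likewise for $y$. Consequently, at all times,

$$
x,\,y\ge-3\theta-4Mw/\theta\ge-4\theta.
$$

**Return to $D$.** Let $t_0=\log(1/\theta)$. For $t\ge t_0$ we have $x\le\theta$, so $y\le ve^{-(t-t_0)}$. Hence $x,y\le w$ for $t\ge5t_0$.

After time $5t_0$, both inputs are at least $-\theta$. Both coordinates are therefore at least $-\theta-3\theta e^{-(t-5t_0)}$. The trajectory lies in $D$ at time $T=5t_0+\log3$.

We now sum the contributions. On $[0,T_1]$ we have $x^2+y^2\le1+\theta^2$. On $[T_1,T]$ we have $x^2+y^2\le32\theta^2$. The contribution after time $T$ is at most $4\theta^2$. Thus

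$$
V(e_1)\le4\theta^2(1+\theta^2)+32\theta^2T+4\theta^2\le\theta^2\big(9+32\log(3\theta^{-5})\big).\qquad∎
$$

## Appendix B. Proof of Theorem 6.3

Fix a species, and put $\rho=(1-\sigma/m)_+$. By Lemma 6.1, it suffices to prove

$$
S_i\ge\gamma\big(\rho^2B(\sigma)/F-1\big). \tag{B.1}
$$

**A divergence inequality.** For non-negative sequences $s=(s_n)$ and $t=(t_n)$, let

$$
\mathcal K(s,t)=\sum_n\left(s_n\log\frac{s_n}{t_n}-s_n+t_n\right).
$$

The standard proof of Pinsker's inequality [9, Lemma 2.5] uses the bound $u\log u-u+1\ge3(u-1)^2/(2(u+2))$ for $u\ge0$. Combining it with the Cauchy–Schwarz inequality, in the manner of Chapman and Robbins [4], gives

$$
\mathcal K(s,t)\ge\frac32\,\frac{\big(\sum_n(s_n-t_n)T(n)\big)^2}{\sum_n(s_n+2t_n)T(n)^2} \tag{B.2}
$$

for any function $T$ for which the denominator is finite and positive.

We take $T(x)=x-m$ for $x\le m$, and $T(x)=m(1-m/x)$ for $x\ge m$. This function is increasing, concave, and $1$-Lipschitz. It satisfies

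$$
xT(x)^2\le m(x-m)^2\qquad(x\ge0). \tag{B.3}
$$

In particular, $\mathbb E[T(\hat X)^2]\le\sigma^2$. Since $\min\{u,1/u\}\ge1-|u-1|$ for $u\ge0$, we also have

$$
\mathbb E[T'(\hat X)]=\mathbb E\big[\min\{X/m,\,m/X\}\big]\ge\rho.
$$

**Bursts.** For fixed $k$, the sum $\sum_nJ_n\log(J_n/J_{n+k})$ is $\bar r$ times the relative entropy of the law of $Y$ with respect to that of $Y-k$. Adding an independent copy of $b^*$ cannot increase relative entropy. By Lemma 3.2, we may therefore replace $Y$ by $\hat X$ to obtain a lower bound.

Concavity gives $\mathbb E[T(\hat X)-T(\hat X-k)]\ge k\rho$. The Lipschitz bound gives $\mathbb E[T(\hat X-k)^2]\le(\sigma+k)^2$. By (B.2), the relative entropy is at least $k^2\rho^2/(2(\sigma+k)^2)$.

Since $\bar r=\gamma m/\beta$, the first sum in (6.1) is at least

$$
\frac{\gamma m\rho^2}{2\beta}\,\mathbb E\left[\frac{b^2}{(\sigma+b)^2}\right]. \tag{B.4}
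$$

**Degradations.** Let $s_n=np_n$ and $t_n=np_{n-1}$ for $n\ge1$. Their sums are $m$ and $m+1$, so the second sum in (6.1) equals $\gamma(\mathcal K(s,t)-1)$.

The function $\Phi(x)=xT(x)$ has the non-decreasing derivative $\Phi'(x)=m-2(m-x)_+$. Hence

$$
\sum_n(t_n-s_n)T(n)=\mathbb E[\Phi(X+1)-\Phi(X)]\ge m-2\,\mathbb E[(m-X)_+]\ge m-\sigma.
$$

By (B.3),

$$
\sum_n(s_n+2t_n)T(n)^2\le m\sigma^2+2m(\sigma^2+1)\le3m(\sigma+1)^2.
$$

Thus (B.2) shows that the second sum in (6.1) is at least

$$
\gamma\left(\frac{m\rho^2}{2(\sigma+1)^2}-1\right). \tag{B.5}
$$

Adding (B.4) and (B.5) gives (B.1). ∎
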